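\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\KK{{\mathcal K}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\cH{{\mathcal H}}
\def\bangle#1{\langle #1\rangle}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{Markov--Hurwitz Degenerations of Projective Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extending the Markov tree of degenerations of the plane, we show that the vertices and edges of the solution tree of $x_0^2+\dots+x_n^2=(n+1)x_0\cdots x_n$ are represented by degenerations of $\PP_n$ with a torus action of complexity at most one. We characterize these varieties by their degree and their singularities, and we determine all toric degenerations of $\PP_3$ of Picard number one with T-singularities.
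\end{abstract}

\maketitle

\section{Introduction}

Our goal is to carry the link between the Markov tree and the degenerations of $\PP_2$ over to every dimension $n\ge2$. As in~\cite{Ma}, a \emph{degeneration} of a complex projective variety $Y$ is the special fiber of a proper flat family over a disk all of whose other fibers are isomorphic to $Y$. By Hacking and Prokhorov~\cite{HaPro}, the normal toric degenerations of $\PP_2$ are the planes $\PP(k_0^2,k_1^2,k_2^2)$ given by Markov triples. Hausen, Kir\'aly and Wrobel~\cite{HKW} proved that for a log terminal rational projective surface $X$ with a non-trivial torus action, three conditions are equivalent: $X$ is a degeneration of $\PP_2$; it has Picard number one and $\KK_X^2=9$; it represents a vertex or an edge of the Markov tree.

In dimension $n$, we replace the Markov triples by the \emph{Hurwitz tuples}, the positive integer solutions $k=(k_0,\dots,k_n)$ of
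\[
k_0^2+\dots+k_n^2=(n+1)k_0\cdots k_n.
\]
A \emph{mutation} replaces an entry $k_i$ by $l_i=(n+1)\prod_{j\ne i}k_j-k_i$. Hurwitz~\cite{Hu} showed that all solutions arise from $(1,\dots,1)$ by mutations, and that there are no positive solutions if $n+1$ is replaced by a larger integer on the right hand side. For $n=3$, the tree of ordered solutions starts as follows.
\[
\begin{tikzpicture}[xscale=1.25,yscale=0.5]
\node (a) at (0,0) {$\scriptstyle(1,1,1,1)$};
\node (b) at (1.7,0) {$\scriptstyle(1,1,1,3)$};
\node (c) at (3.4,0) {$\scriptstyle(1,1,3,11)$};
\node (d) at (5.2,1.5) {$\scriptstyle(1,1,11,41)$};
\node (e) at (5.2,-1.5) {$\scriptstyle(1,3,11,131)$};
\node (f) at (7.8,2.1) {$\scriptstyle(1,1,41,153)$};
\node (g) at (7.8,0.9) {$\scriptstyle(1,11,41,1803)$};
\node (h) at (7.8,-0.3) {$\scriptstyle(1,3,131,1561)$};
\node (i) at (7.8,-1.5) {$\scriptstyle(1,11,131,5761)$};
\node (j) at (7.8,-2.7) {$\scriptstyle(3,11,131,17291)$};
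\draw (a)--(b)--(c)--(d)--(f) (d)--(g) (c)--(e)--(h) (e)--(i) (e)--(j);
\end{tikzpicture}
\]
Let $G_i$ be the group of diagonal matrices of size $n+1$ and determinant one whose entries are $k_i$-th roots of unity, the $i$-th entry being one. With $G(k):=G_0\cdots G_n$, we attach to the vertex $k$ the \emph{toric Hurwitz variety}
\[
Z(k):=\PP(k_0^2,\dots,k_n^2)/G(k).
\]
To the edge joining $(k_0,k_1,\dots,k_n)$ and $(l_0,k_1,\dots,k_n)$ we attach a \emph{Hurwitz hypersurface}
\[
V\bigl(T_1\cdots T_n-T_{n+1}^{k_0}-T_{n+2}^{l_0}\bigr)
\]
in a fake weighted projective space with weights $(k_1^2,\dots,k_n^2,l_0,k_0)$, see Construction~\ref{constr:family}. It carries an effective action of an $(n-1)$-dimensional torus and degenerates to the toric varieties at both ends of the edge. For $n=2$, the group $G(k)$ acts trivially and we get back the surfaces of~\cite{HKW}. Our first main result is the following.

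\begin{thm}\label{thm:A}
For every $n\ge2$, all toric Hurwitz varieties and all Hurwitz hypersurfaces are log terminal degenerations of $\PP_n$ of Picard number one. The toric fixed points of $Z(k)$ have local Gorenstein indices $k_0,\dots,k_n$, and
\[
\Cl(Z(k))\cong\ZZ\oplus(\ZZ/k_0\cdots k_n\ZZ)^{n-2}.
\]
\end{thm}

The closest earlier results in higher dimensions concern weighted projective spaces. DeVleming~\cite{DeV} and DeVleming, Li and Torres~\cite{DLT} obtained two infinite series of degenerations of $\PP_n$ for $n\ge3$, both consisting of iterated cones over surfaces, and two further examples for each $n\ge4$. See Chen and Lee~\cite{ChLe} for restrictions on the weights in dimension three. The Hurwitz tree appears only once torsion in the class group is allowed, and it involves all $n+1$ fixed points symmetrically. It is also larger: for $n=3$, the number of tuples with entries at most $r$ grows like $(\log r)^\beta$ with $2.43<\beta<2.48$, see~\cite{Ba,GMR}, whereas the exponent for the Markov tree is two.

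We turn to the converse. Call a fixed point of a $\QQ$-factorial toric variety a \emph{T-singularity} if the primitive generators of its cone are congruent modulo its local Gorenstein index. For surfaces, these are the smooth points and the cyclic T-singularities of~\cite{KSB}. If a fake weighted projective space $Z$ has only T-singularities, then Construction~\ref{constr:family} associates with it $n+1$ hypersurfaces as above, which we call its \emph{neighbours}.

\begin{thm}\label{thm:B}
Let $Z$ be an $n$-dimensional fake weighted projective space whose toric fixed points are T-singularities with local class groups of order prime to $n+1$. Let $X$ be $Z$ or one of its neighbours. Then the following statements are equivalent:
\begin{enumerate}
\item[(i)] $X$ is a degeneration of $\PP_n$.
\item[(ii)] The anticanonical degree is $(-\KK_X)^n=(n+1)^n$.
\item[(iii)] $X$ is a toric Hurwitz variety or a Hurwitz hypersurface.
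\end{enumerate}
\end{thm}

For $n=2$, both assumptions on the fixed points follow from each of (i), (ii), (iii) by~\cite{HKW}. For $n=3$, we can drop the assumption on the local class groups. Then exactly one more tree occurs.

\begin{thm}\label{thm:C}
Let $Z$ be a three-dimensional fake weighted projective space whose toric fixed points are T-singularities, and let $X$ be $Z$ or one of its neighbours. Then the following statements are equivalent:
\begin{enumerate}
\item[(i)] $X$ is a degeneration of $\PP_3$.
\item[(ii)] The anticanonical degree is $(-\KK_X)^3=64$.
\item[(iii)] $Z$ is a toric Hurwitz variety, or $Z\cong\PP(k_0^2,k_1^2,2k_2^2,4k_3^2)/G(k)$, where $k$ arises from $(1,1,1,1)$ by mutations of the equation $k_0^2+k_1^2+2k_2^2+4k_3^2=8k_0k_1k_2k_3$.
\end{enumerate}
\end{thm}

These theorems do not classify all degenerations with a torus action of complexity at most one. For instance, $\PP(1,25,169,65)$ is a degeneration of $\PP_3$ by~\cite{DLT}, and two of its fixed points are not T-singularities. Without any assumption on the singularities, the toric Hurwitz varieties are singled out by an extremal property.

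\begin{thm}\label{thm:D}
Let $Z$ be a fake weighted projective space which is a degeneration of $\PP_n$. Let $V$ be the normalized volume and $e_{ij}$ the lattice lengths of the edges of the simplex spanned by the primitive generators of its fan. Then
\[
\prod_{i<j}e_{ij}\le\Bigl(\frac{V}{n+1}\Bigr)^{n/2},
\]
with equality if and only if $Z$ is a toric Hurwitz variety.
\end{thm}

The main work lies in Theorem~\ref{thm:A}. Adjacent vertices are related by a mutation of simplices in the sense of~\cite{ACGK,CGKN}, and hence by one of Ilten's families~\cite{Il}. This does not yet give smoothings: for $n\ge3$, the singularities are not isolated and deformations can be obstructed, so a chain of such families might leave the component of $\PP_n$. We construct instead an $(n+1)$-parameter deformation of $Z(k)$ containing all its neighbours. We start with $\PP_n$ and the divisors $T_0\cdots T_n+\sum t_iT_i^{n+1}=0$ and move this family along the tree. Transporting deformations along mutations is an idea used by Filip~\cite{Fi} for affine Gorenstein toric threefolds, and the way our base spaces are glued resembles~\cite{HTU}.

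\section{Toric Hurwitz varieties}

This section contains the combinatorial part. We show that fake weighted projective spaces with T-singularities can be mutated in every direction, and we identify the $Z(k)$ as the mutations of $\PP_n$. Propositions~\ref{prop:tame} and~\ref{prop:three} give the numerical characterizations.

\begin{constr}[fake weighted projective spaces]\label{constr:fwps}
Let $N=\ZZ^n$ with dual lattice $M$. A \emph{generator matrix} $P=[v_0,\dots,v_n]$ has primitive columns $v_i\in N$ spanning $\QQ^n$ as a cone. It defines a $\QQ$-factorial toric Fano variety $Z=Z(P)$ of Picard number one, a \emph{fake weighted projective space}. Let $z(i)\in Z$ be the fixed point of the cone spanned by the $v_j$ with $j\ne i$. Its local class group has order $w_i:=|\det(v_j;\,j\ne i)|$. Set
\[
V:=w_0+\dots+w_n,\qquad\lambda_i:=w_i/V,
\]
and let $e_{ij}$ be the lattice length of $v_i-v_j$. Define primitive $u_i\in M$ and positive integers $k_i,l_i,h_i$ by
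\[
\bangle{u_i,v_j}=k_i\quad(j\ne i),\qquad\bangle{u_i,v_i}=-l_i,\qquad h_i:=k_i+l_i.
\]
Then $k_i$ is the local Gorenstein index of $z(i)$, and $V/h_i$ is the normalized volume of the facet opposite to $v_i$. From $\sum\lambda_iv_i=0$ and the usual degree formula we get
\begin{equation}\label{eq:degree}
\lambda_i=\frac{k_i}{h_i},\qquad(-\KK_Z)^n=\frac{V^n}{w_0\cdots w_n}=\frac{1}{V\lambda_0\cdots\lambda_n}.
\end{equation}
\end{constr}

\begin{defi}
The point $z(i)$ is a \emph{T-singularity} if $k_i$ divides $\gcd(e_{jj'};\,j,j'\ne i)$, and a \emph{primitive} one if these two numbers are equal. We call $P$ a \emph{(primitive) T-matrix} if all $z(i)$ are (primitive) T-singularities.
\end{defi}

For a T-matrix, $k_j$ divides $h_i$ whenever $j\ne i$, because $h_i=\bangle{u_i,v_{j'}-v_i}$ for any third index $j'$. We write $N(P)\subseteq N$ for the lattice generated by the columns and all $(v_j-v_{j'})/k_i$ with $j,j'\ne i$.

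\begin{constr}[mutations, compare~\cite{ACGK,CGKN}]\label{constr:mut}
Let $P$ be a T-matrix. For $j=1,\dots,n$ set $f_j:=(v_j-v_1)/k_0\in N$. The \emph{mutation of $P$ at $0$} is the matrix $P^+$ with the columns
\[
v_0^+:=v_1,\qquad v_j^+:=v_0+l_0f_j,\quad j=1,\dots,n.
\]
Mutations at the other indices are defined by renumbering.
\end{constr}

\begin{prop}\label{prop:mut}
The matrix $P^+$ is a T-matrix, it is primitive if $P$ is so, and its mutation at $0$ is $P$. We have $N(P^+)=N(P)$, and $Z(P^+)$ has the same anticanonical degree as $Z(P)$. Moreover,
\begin{gather*}
u_0^+=-u_0,\qquad u_1^+=u_1+\frac{h_1}{k_0}u_0,\qquad u_j^+=u_j\quad(j\ge2),\\
k_0^+=l_0,\qquad h_0^+=h_0,\qquad k_j^+=k_j,\qquad h_j^+=\frac{l_0}{k_0}h_j\quad(j\ge1).
\end{gather*}
\end{prop}

\begin{proof}
As $\bangle{u_0,f_j}=0$, the maps $v\mapsto v-\bangle{u_0,v}f_j$ and $u\mapsto u+\bangle{u,f_2}u_0$ are unimodular. They send $v_0$ to $v_j^+$ and $u_1$ to $u_1^+$, so these vectors are primitive. The new columns span $\QQ^n$ and satisfy
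\[
(l_0/k_0)^2\lambda_0v_0^++\lambda_1v_1^++\dots+\lambda_nv_n^+=0.
\]
Thus $P^+$ is a generator matrix. The formulas of the assertion are checked by evaluating the $u_i^+$ on the columns. They give $\lambda_0^+=\lambda_0l_0/k_0$ and $\lambda_j^+=\lambda_jk_0/l_0$. Together with $V^+=(l_0/k_0)^{n-1}V$, this shows that the degree is unchanged.

The facet opposite to $v_0^+$ is a translate of $l_0\operatorname{conv}(f_1,\dots,f_n)$. For the other facets we use
\[
v_j-v_0=v_0^+-v_j^++h_0f_j,\qquad j=1,\dots,n.
\]
An integer dividing one of the vectors $v_j-v_0$ and $v_0^+-v_j^+$ divides $h_0$, as we see by applying $u_0$. So it divides the other one as well. Hence $P^+$ is a T-matrix, and it is primitive if $P$ is. Since $k_i$ divides $h_0$ for $i\ge1$, the same identity yields $N(P^+)=N(P)$. Finally, $f_j^+=f_j$, so mutating again gives back $P$.
\end{proof}

\begin{constr}[the tree of a Gorenstein weighted projective space]\label{constr:tree}
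Let $a=(a_0,\dots,a_n)$ be a well-formed weight vector such that every $a_i$ divides $|a|:=a_0+\dots+a_n$. An \emph{$a$-tuple} is a solution of
\[
a_0k_0^2+\dots+a_nk_n^2=|a|\,k_0\cdots k_n
\]
arising from $(1,\dots,1)$ by the mutations $k_i\mapsto\frac{|a|}{a_i}\prod_{j\ne i}k_j-k_i$. For an $a$-tuple $k$, set
\[
Z_a(k):=\PP(a_0k_0^2,\dots,a_nk_n^2)/G(k).
\]
For $a=(1,\dots,1)$ we obtain the toric Hurwitz varieties.
\end{constr}

\begin{prop}\label{prop:tree}
The varieties obtained from $\PP(a)$ by iterated mutations of its generator matrix are precisely the $Z_a(k)$, and the $k_i$ are their local Gorenstein indices. If $n\ge3$ or $a=(1,1,1)$, then all the occurring T-matrices are primitive. Moreover, $\Cl(Z(k))\cong\ZZ\oplus(\ZZ/K\ZZ)^{n-2}$ with $K:=k_0\cdots k_n$.
\end{prop}

\begin{proof}
For $\PP(a)$ we have $k_i=1$, $h_i=|a|/a_i$ and $N(P)=N$. By Proposition~\ref{prop:mut}, the identities
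\[
h_i=\frac{|a|}{a_i}\prod_{j\ne i}k_j,\qquad N(P)=N
\]
persist under mutations. So the indices mutate as in Construction~\ref{constr:tree}, and $\lambda_i$ is proportional to $a_ik_i^2$. Hence $Z(P)$ is the quotient of $\PP(a_0k_0^2,\dots,a_nk_n^2)$ by $\Gamma:=N/\sum\ZZ v_i$. This group is generated by the classes of the $(v_j-v_{j'})/k_i$, which act as the diagonal matrices generating $G_i$. Thus $Z(P)=Z_a(k)$.

If a prime $p$ divides all edge lengths of a facet for $\PP(a)$, then the columns span a subspace of dimension at most two in $N/pN$. As they generate $N$, this forces $n=2$. This proves primitivity.

Let $a=(1,\dots,1)$. The $k_i$ are pairwise coprime, because $l_i\equiv-k_i$ modulo $k_j$. So $G(k)\cong(\ZZ/K\ZZ)^{n-1}$, and $\Gamma$ is its quotient by a cyclic group. Since the degree is $(n+1)^n$, formula~\eqref{eq:degree} gives $|\Gamma|=K^{n-2}$. Hence $\Gamma\cong(\ZZ/K\ZZ)^{n-2}$, and this is isomorphic to the torsion part of the class group.
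\end{proof}

If $\lambda_i>1/2$, then $l_i<k_i$, and the mutation at $i$ lowers $k_0+\dots+k_n$. So every T-matrix can be mutated into a \emph{minimal} one, meaning that $\lambda_i\le1/2$ for all $i$.

\begin{prop}\label{prop:tame}
Let $P$ be a T-matrix with all $w_i$ prime to $n+1$. If $Z(P)$ has anticanonical degree $(n+1)^n$, then it is a toric Hurwitz variety.
\end{prop}

\begin{proof}
By~\eqref{eq:degree}, $n+1$ divides $V$. From $h_iw_i=k_iV$ we see that it divides every $h_i$. As $k_j$ divides $w_j$, it is prime to $n+1$, and therefore
\begin{equation}\label{eq:div}
(n+1)k_j\mid h_i\qquad\text{for all }i\ne j.
\end{equation}
This property is kept under mutations, as one sees from $h_j^+=(h_j/k_0)l_0=(h_j/k_0)h_0-h_j$. So we may assume that $P$ is minimal, satisfies~\eqref{eq:div} and has $k_0\ge\dots\ge k_n$. With $r:=k_0/k_1\ge1$, we obtain
\[
(n+1)\lambda_0\le r,\qquad(n+1)\lambda_j\le1/r\quad(j\ge1).
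\]
Adding up gives $n+1\le r+n/r$, that is, $(r-1)(r-n)\ge0$. On the other hand, $\lambda_0\le1/2$ gives $(n+1)/2\le n/r$, so $r<2$. Hence $r=1$ and all $\lambda_i$ equal $1/(n+1)$. Now~\eqref{eq:degree} yields $w_i=1$ for all $i$. Thus the minimal matrix defines $\PP_n$, and Proposition~\ref{prop:tree} applies.
\end{proof}

\begin{prop}\label{prop:three}
Let $n=3$ and let $P$ be a T-matrix. If $Z(P)$ has anticanonical degree $64$, then $Z(P)\cong Z_a(k)$ with $a=(1,1,1,1)$ or $a=(1,1,2,4)$.
\end{prop}

\begin{proof}
Write $h_i=d_iL_i$, where $L_i:=\lcm(k_j;\,j\ne i)$ and $d_i\in\ZZ$. We claim that $64$ divides the product of any three of the $d_i$. By symmetry, it is enough to treat $d_0d_1d_2$ under the assumption $\nu(k_0)\ge\nu(k_1)\ge\nu(k_2)$, where $\nu$ is the $2$-adic valuation. With $A:=V/h_3$, formula~\eqref{eq:degree} reads
\[
64\,A\,k_0k_1k_2k_3=d_0d_1d_2\,L_0L_1L_2.
\]
The area $A$ is a multiple of $e_{02}e_{12}$, and we have $\nu(e_{02})\ge\nu(L_0)$ and $\nu(e_{12})\ge\nu(L_1)$. As $L_2$ divides $k_0k_1k_2k_3$, the claim follows.

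We may assume $1/2\ge\lambda_0\ge\dots\ge\lambda_3$. Consider the integer
\[
q:=\frac{1}{\lambda_0\lambda_1}=d_0d_1\,\frac{L_0}{k_1}\,\frac{L_1}{k_0}.
\]
From $\lambda_0\lambda_1\ge\lambda_0(1-\lambda_0)/3$ we get $q\le16$. In case of equality, all $\lambda_i$ are $1/4$ and $Z(P)=\PP_3$. So let $q\le15$. Set $\beta:=\nu(d_0d_1)$ and
\[
E:=\frac{\lcm(d_0,d_1)\lcm(k_0,\dots,k_3)}{\gcd(k_0,k_1)},\qquad b:=\frac{2^\beta q}{32\gcd(d_0,d_1)}.
\]
Then $E\lambda_0$ and $E\lambda_1$ are integers, and hence so is $c:=E(\lambda_2+\lambda_3)$.

Let $i\in\{2,3\}$. Then $k_i\lcm(k_0,\dots,k_3)$ divides $L_0L_1$, and $\lcm(k_0,k_1)$ divides $L_i$. The claim gives $d_i\ge2^{6-\beta}$. Therefore
\begin{equation}\label{eq:bound}
E\lambda_i\le\frac{\lcm(d_0,d_1)}{d_i}\cdot\frac{L_0L_1}{k_0k_1}\le\frac b2.
\end{equation}
In particular, $1\le c\le b$. Since $2^\beta$ divides $q\le15$, only two cases remain. Either $q=12$ and $b\le3/2$, or $q=8$ and $b\in\{1,2\}$. If $b=2$, then $\lcm(d_0,d_1)=8$ and thus $8$ divides $E$.

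In both cases, $E^2=q(E\lambda_0)(E\lambda_1)$ shows that $E$ is even and $\lambda_0\ne\lambda_1$. The positive integer $E(\lambda_0-\lambda_1)$ is then congruent to $c$ modulo two, and it is at most $c$ because $\lambda_0\le1/2$. As $c\le2$, it equals $c$. This means $\lambda_0=1/2$ and $\lambda_1=2/q$. For $q=12$ we get $E=3c=3$, which is odd. So $q=8$ and $E=4c$. It follows that $c=b$, and~\eqref{eq:bound} gives $\lambda_2=\lambda_3=1/8$. By~\eqref{eq:degree}, we have $V=8$, hence $Z(P)=\PP(4,2,1,1)$.
\end{proof}

\section{Hurwitz hypersurfaces}

We now write down Ilten's family~\cite{Il} for the mutation of a T-matrix. For later use we do this on the level of anticanonical rings. The anticanonical ring of $Z(P)$ is
\[
R(P):=\operatorname{span}_\CC\bigl(\chi^my^d;\ m\in M,\ d\in\ZZ,\ d+\bangle{m,v_j}\ge0\text{ for all }j\bigr).
\]
It is graded by $M\oplus\ZZ$, and the element $y$ cuts out the toric boundary.

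\begin{constr}[neighbours]\label{constr:family}
In the situation of Construction~\ref{constr:mut}, let $t$ be a variable of degree $(u_0,0)$. For $m\in M$ set
\[
\varphi(m):=\min_j\bangle{m,f_j}\le0,\qquad\vartheta_m:=\chi^m(1+t\chi^{-u_0})^{-\varphi(m)}.
\]
Let $\cS(P)$ be the free $\CC[t]$-module spanned by those $\vartheta_my^d$ for which $\chi^my^d\in R(P)$. This condition says that the two numbers
\[
\alpha(m,d):=d+\bangle{m,v_1}+k_0\varphi(m),\qquad\gamma(m,d):=d+\bangle{m,v_0}
\]
are non-negative. The \emph{neighbour of $Z(P)$ at $0$} is $X(P):=\Proj\cS(P)/(t-1)$, taken with respect to the $\ZZ$-grading. The neighbours at the other indices are defined by renumbering. A \emph{Hurwitz hypersurface} is a neighbour of a toric Hurwitz variety.
\end{constr}

\begin{prop}\label{prop:family}
The module $\cS(P)$ is a graded $\CC[t,y]$-algebra with $\cS(P)/(t)=R(P)$. It has the following properties.
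\begin{enumerate}
\item[(i)] With $t^+:=t^{-1}$, we have $\cS(P)[1/t]=\cS(P^+)[1/t^+]$.
\item[(ii)] The algebra $\cS(P)$ is the ring of invariants of a finite diagonal group acting on
\[
\CC[t,T_1,\dots,T_{n+2}]\big/\bigl(T_1\cdots T_n-T_{n+1}^{k_0}-tT_{n+2}^{l_0}\bigr),
\]
and $y=T_{n+1}T_{n+2}$.
\item[(iii)] For $1\le j\le n$, let $W_j\subseteq\Spec\cS(P)$ be the image of $V(T_j,T_{n+1},T_{n+2})$. Its fiber over $t=0$ is the intersection of the toric divisors of $v_0$ and $v_j$. Over $t\ne0$, it coincides via~{\rm(i)} with the corresponding subvariety for $P^+$.
\item[(iv)] $X(P)$ is a log terminal Fano variety of Picard number one with the same anticanonical degree as $Z(P)$. It has an effective action of an $(n-1)$-dimensional torus, and it is non-toric if and only if $k_0,l_0>1$.
\end{enumerate}
\end{prop}

\begin{proof}
With $e:=\varphi(m+m')-\varphi(m)-\varphi(m')\ge0$, we have
\[
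\vartheta_m\vartheta_{m'}=\sum_{i=0}^e\binom eit^i\vartheta_{m+m'-iu_0}.
\]
For the $i$-th term of $\vartheta_my^d\cdot\vartheta_{m'}y^{d'}$, the value of $\alpha$ exceeds the sum of the values for the two factors by $k_0(e-i)$. For $\gamma$, the excess is $l_0i$. So $\cS(P)$ is an algebra, and it reduces to $R(P)$ modulo $t$.

For (i), put $\tilde m:=m-\varphi(m)u_0$. Then
\[
\vartheta_m^+=t^{\varphi(m)}\vartheta_{\tilde m},\qquad\alpha^+(m,d)=\gamma(\tilde m,d),\qquad\gamma^+(m,d)=\alpha(\tilde m,d).
\]
For (ii), consider the map
\[
\vartheta_my^d\mapsto T_{n+1}^{\alpha(m,d)}\,T_{n+2}^{\gamma(m,d)}\prod_{j=1}^nT_j^{\bangle{m,f_j}-\varphi(m)}.
\]
It is multiplicative by the product formula. If we replace $\varphi(m)$ by an independent integer, the exponent vectors run through a sublattice of finite index in $\ZZ^{n+2}$, modulo which the relation is homogeneous. Our basis maps bijectively onto the monomials with exponents in this sublattice that are not divisible by $T_1\cdots T_n$. This proves (ii). The ideal of $W_j$ is spanned by the basis elements for which one of $\alpha$, $\gamma$, $\bangle{m,f_j}-\varphi(m)$ is positive, and (iii) follows.

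By (ii), $X(P)$ is a trinomial hypersurface in the fake weighted projective space with the generators
\[
(f_1,-1),\ \dots,\ (f_n,-1),\quad(v_1,k_0),\quad(v_0,0)\ \in\ N\oplus\ZZ.
\]
This is the standard presentation of a rational variety of complexity one by its Cox ring, see~\cite[Section~3.4]{ADHL}. It gives the statements on the Picard number and the torus action. The family $\Proj\cS(P)\to\CC$ is $\QQ$-Gorenstein by adjunction, and its fibers over $t\ne0$ are isomorphic. Hence the remaining properties pass from $Z(P)$ to $X(P)$.
\end{proof}

\section{Deformations of anticanonical rings}

The key step of the paper is Proposition~\ref{prop:transport}, which moves a deformation containing all neighbours across a mutation. We prepare it by three lemmas. The second and third are variants, for the pair $(R(P),y)$, of computations of Altmann~\cite{Al}.

Fix a generator matrix $P$ and put $R:=R(P)$. Let $C$ be an $M$-graded $\CC$-algebra with a homogeneous ideal $\mathfrak m$ such that $C/\mathfrak m=\CC$. By a \emph{deformation over $C$} we mean an $(M\oplus\ZZ)$-graded $C[y]$-algebra $\cR$ whose $\ZZ$-homogeneous components are finite free $C$-modules, together with a graded isomorphism $\cR/\mathfrak m\cR\cong R$ of $\CC[y]$-algebras. Isomorphisms and trivializations are always graded and fix $y$.

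Let $U_j$ and $U_{jj'}$ be the affine toric open subsets of $\Spec R$ given by the ray through $(v_j,1)$ and by the cone over $(v_j,1),(v_{j'},1)$. Then
\[
U_j=\CC\times(\CC^*)^n,\qquad U_{jj'}=V(\xi\eta-y^{e_{jj'}})\times(\CC^*)^{n-1},
\]
where $y$ is the coordinate on the factor $\CC$, and $U_j,U_{j'}\subseteq U_{jj'}$ are given by $\xi\ne0$ and $\eta\ne0$. If $C$ is local Artinian, we can restrict deformations to these sets. Since $R$ is normal and the complement of $U_0\cup\dots\cup U_n$ has codimension two, $\cR$ is recovered as the ring of functions on its restriction to this union.

\begin{lem}\label{lem:local}
Let $C$ be local Artinian and $\cR$ a deformation over $C$.
\begin{enumerate}
\item[(i)] The restriction to $U_j$ is trivial. The trivialization is unique if $\bangle{u,v_j}>0$ for all degrees $u$ occurring in $\mathfrak m$.
\item[(ii)] The restriction to $U_{jj'}$ is given by an equation
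\[
\xi\eta=y^{e_{jj'}}\Bigl(1+\sum_uc_u\chi^{-u}\Bigr),
\]
where $c_u\in\mathfrak m$ has degree $u$ and the sum is over the $u$ with $1\le\bangle{u,v_j}=\bangle{u,v_{j'}}\le e_{jj'}$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $y\colon U_j\to\CC$ is smooth and affine, so its infinitesimal deformations are trivial. A non-zero vector field of degree $(-u,0)$ on $U_j$ annihilating $y$ exists only if $\chi^{-u}$ is regular on $U_j$, that is, if $\bangle{u,v_j}\le0$. This proves (i).

For (ii), lift the coordinates homogeneously. Then the deformation is a hypersurface. Terms of the perturbation divisible by $\xi$, $\eta$ or $y^{e_{jj'}}$ can be absorbed into $\xi$ and $\eta$, order by order. The remaining monomials are of the form $y^{e_{jj'}-i}$ times a unit with $1\le i\le e_{jj'}$, and these are the ones listed.
\end{proof}

\begin{lem}\label{lem:rigid}
Let $u=a_0u_0+\dots+a_nu_n$ with $a_0<0$ and $a_1,\dots,a_n\ge0$. Then every deformation over $\CC[\varepsilon]/(\varepsilon^2)$ with $\deg\varepsilon=u$ is trivial.
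\end{lem}

\begin{proof}
We have $\bangle{u,v_j}=\sum_ia_ik_i-a_jh_j$. So $\bangle{u,v_0}$ is strictly larger than all other $\bangle{u,v_j}$, and in particular it is positive. By Lemma~\ref{lem:local}(ii), the deformation is trivial on $U_{01},\dots,U_{0n}$. Any two of these sets intersect in $U_0$, where the trivializations agree by Lemma~\ref{lem:local}(i). Their union contains every $U_j$, so the deformation is trivial.
\end{proof}

\begin{lem}\label{lem:axis}
Let $P$ be a primitive T-matrix and $\cR$ a deformation over $\CC[t]$ with $\deg t=u_0$. Then there is a unique $c\in\CC$ such that, to all orders in $t$ and for all $j,j'\ge1$, the equation of Lemma~{\rm\ref{lem:local}(ii)} is
\[
\xi\eta=y^{e_{jj'}}\bigl(1+ct\chi^{-u_0}\bigr)^{e_{jj'}/k_0}.
\]
If $c\ne0$, then $\cR\cong\cS(P)$ after rescaling $t$.
\end{lem}

\begin{proof}
Put $s:=t\chi^{-u_0}$. On $U_{jj'}$, the equation is $\xi\eta=y^{e_{jj'}}F_{jj'}(s)$ with a polynomial $F_{jj'}$ of degree at most $e_{jj'}/k_0$ and constant term one. Eliminating $\eta$ or $\xi$ trivializes the deformation on $U_j$ or $U_{j'}$. These trivializations are unique by Lemma~\ref{lem:local}(i). Their transition map fixes $y$ and is given by
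\[
\chi^m\mapsto\chi^m\,F_{jj'}(s)^{\bangle{m,v_j-v_{j'}}/e_{jj'}}.
\]
All these maps fix $s$. So the cocycle condition for three indices says that the vectors $(v_j-v_{j'})\log(F_{jj'})/e_{jj'}$ add up to zero along the sides of the corresponding triangle. Consequently, $F_{jj'}=F^{e_{jj'}/k_0}$ for one power series $F$ with $F(0)=1$. By primitivity, the exponents have greatest common divisor one. Thus $F$ is a rational function. The degree bound on its polynomial powers now gives $F=1+cs$.

The number $c$ determines the deformation on $U_1\cup\dots\cup U_n$. The gluing with $U_0$ carries no further information: $s$ is regular on $U_0$, so the transition map extends to an automorphism there. Hence $c$ determines $\cR$ formally in $t$. As $u_0\ne0$, each homogeneous component involves only finitely many powers of $t$, so $c$ determines $\cR$ itself.

It remains to see that $c\ne0$ for $\cS(P)$. Otherwise this deformation would be trivial. But by Proposition~\ref{prop:family}(ii), the divisor $y=0$ has two irreducible components for $t\ne0$, while it has $n+1\ge3$ for $t=0$.
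\end{proof}

\begin{constr}[the base ring]\label{constr:base}
Let $t_0,\dots,t_n$ be variables of degrees $u_0,\dots,u_n$. Up to scaling, the only relation among the $u_i$ is $\sum u_i/h_i=0$. So the monomials of degree zero are the powers of a single monomial $q$, which involves all the $t_i$. Set
\[
B(P):=\CC[[q]][t_0,\dots,t_n]\subseteq\CC[[t_0,\dots,t_n]],\qquad\mathfrak m:=(t_0,\dots,t_n).
\]
Each non-zero homogeneous component of $B(P)$ is a monomial times $\CC[[q]]$. Let $P$ be a primitive T-matrix and $\cR$ a deformation over $B(P)$. Restricting to the $t_i$-axis and applying Lemma~\ref{lem:axis}, we obtain numbers $c_0,\dots,c_n$. We call $\cR$ \emph{full} if none of them vanishes.
\end{constr}

\begin{prop}\label{prop:transport}
Let $P$ be a primitive T-matrix and $\cR$ a full deformation of $R(P)$. Then $R(P^+)$ has a full deformation $\cR^+$ with the same generic fiber as $\cR$.
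\end{prop}

\begin{proof}
In accordance with Proposition~\ref{prop:mut}, set
\[
t_0^+:=t_0^{-1},\qquad t_1^+:=t_1t_0^{h_1/k_0},\qquad t_j^+:=t_j\quad(j\ge2).
\]
This identifies the rings $A:=B(P)[1/t_0]$ and $B(P^+)[1/t_0^+]$. The ideal $J:=(t_1,\dots,t_n)$ contains every proper homogeneous ideal of $A$, and the homogeneous components of $A$ are $J$-adically complete. Put $\cR_A:=\cR[1/t_0]$. After rescaling $t_0$, Lemma~\ref{lem:axis} and Proposition~\ref{prop:family}(i) give
\[
\cR_A/J\cR_A=\cS(P^+)[1/t_0^+].
\]

\emph{Step 1: a morphism to a Hilbert scheme.}
Choose homogeneous generators $Y_1,\dots,Y_r$ of positive $\ZZ$-degree of $R(P^+)$ over $\CC[y]$. Lift them homogeneously, first to $\cS(P^+)$ and then to $\cR_A$. By the graded Nakayama lemma, the lifts are again generators.

Let $\cH$ be the Hilbert scheme of $\ZZ$-graded quotients of $\CC[y,Y_1,\dots,Y_r]$ with the Hilbert function of $R(P^+)$. It is a projective scheme by~\cite{HaSt}. The torus $\Spec\CC[M]$ acts on it and fixes the point $x$ given by $R(P^+)$. Embed an invariant affine neighbourhood of $x$ equivariantly into a vector space $E$, sending $x$ to the origin.

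Our generators define equivariant morphisms from $\Spec\CC[t_0^+]$ and from $\Spec A$ to $\cH$. Both land in the chosen neighbourhood, because the preimage of its complement is given by a homogeneous ideal. So the second one is a series
\[
\Phi=\sum_a\Phi_a\,(t^+)^a,\qquad a\in\ZZ\times\ZZ_{\ge0}^n,\quad\Phi_a\in E.
\]
Write $a'=(a_1,\dots,a_n)$ and $|a'|=a_1+\dots+a_n$. As $E$ has only finitely many weights, there are only finitely many non-zero terms for each $a'$. The terms with $a'=0$ describe $\cS(P^+)$ and thus have $a_0\ge1$.

\emph{Step 2: removing the poles.}
Suppose there is a non-zero term with $a_0<0$. Choose one with $|a'|$ minimal, and with $a_0$ minimal for this $a'$. Let $g$ be an equation of $\cH$ in $E$ and consider the coefficient of $(t^+)^a$ in $g(\Phi)=0$.

Take a product of at least two terms of $\Phi$ whose exponents of $t_1^+,\dots,t_n^+$ add up to $a'$. Either no factor has a pole, or one factor has exponents $(b,a')$ with $b\ge a_0$ and all the others are divisible by $t_0^+$. In both cases, the exponent of $t_0^+$ exceeds $a_0$. So only the linear part of $g$ contributes, and $\Phi_a$ is a tangent vector to $\cH$ at $x$.

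This vector defines a first order deformation of $R(P^+)$ whose parameter has degree $\sum a_iu_i^+$. By Lemma~\ref{lem:rigid}, it is trivial. Thus $\Phi_a$ is induced by a homogeneous derivation $\partial$ of $\CC[y,Y_1,\dots,Y_r]$ with $\partial y=0$. Replace the generators $Y_i$ of $\cR_A$ by $Y_i\pm(t^+)^a\partial Y_i$. For the right sign, this removes the term $\Phi_a(t^+)^a$. Apart from this, it changes only terms with the same $a'$ and larger $a_0$, and terms with larger $|a'|$.

For each value of $|a'|$, finitely many such steps remove all poles. The modified generators converge by completeness, and they are unchanged modulo $J$. In the limit, the coordinates of $\Phi$ lie in $B(P^+)$. This gives a deformation $\cR^+$ of $R(P^+)$ over $B(P^+)$ with $\cR^+[1/t_0^+]=\cR_A$. Its restriction to the $t_0^+$-axis is $\cS(P^+)$, so $c_0^+\ne0$.

\emph{Step 3: fullness.}
Let $j\ge1$ and choose an index $i\ne0,j$. Restrict $\cR$ to $C:=\CC[t_0,t_j]/(t_j^2)$. Let $\Sigma$ be the singular scheme of this restriction over $C[y]$, defined by the $n$-th Fitting ideal of the module of relative differentials. We claim that $c_j=0$ if and only if $\Sigma$ is flat over $\CC[t_j]/(t_j^2)$ at the generic point of the variety $W_i$ from Proposition~\ref{prop:family}(iii).

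A form $au_0+bu_j$ takes the same value on $v_0$ and $v_i$ only if $a=0$. Hence, with $e:=e_{0i}$, the equation on $U_{0i}$ is, to all orders in $t_0$,
\[
\xi\eta=y^e+\frac{e}{k_j}\,c_jt_j\,y^{e-k_j}\,\theta,\qquad\theta:=y^{k_j}\chi^{-u_j}.
\]
Here $\theta$ is a non-constant character of the factor $(\CC^*)^{n-1}$. So the $t_0$-adic completion of $\Sigma$ on this chart has the ideal
\[
\bigl(\xi,\ \eta,\ y^e,\ c_jt_jy^{e-k_j}\bigr).
\]
Its support is irreducible of dimension $n$, and it is therefore the completion of $W_i$. At the generic point, the quotient by this ideal is flat over $\CC[t_j]/(t_j^2)$ exactly if $c_j=0$. This proves the claim.

The same criterion applies to $c_j^+$. The generic point of $W_i$ lies over $t_0\ne0$, where the two deformations and the two varieties $W_i$ coincide. Thus $c_j\ne0$ implies $c_j^+\ne0$.
\end{proof}

\section{Proof of the main results}

We first prove the existence statement, in the generality needed for Theorem~\ref{thm:C}. Then we combine it with the numerical results of Section~2.

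Call a finitely generated graded algebra $R$ a \emph{limit} of $R'$ if, for some choice of generators, its point in the graded Hilbert scheme lies in the closure of the constructible set of algebras isomorphic to $R'$. Generators lift locally in flat families. So the choice does not matter, and being a limit is transitive. Restricting to a suitable curve shows that $\Proj R$ is then a degeneration of $\Proj R'$.

\begin{thm}\label{thm:exist}
Let $\PP(a)$ be a well-formed Gorenstein weighted projective space with $n\ge3$, or let $a=(1,1,1)$. Then, for every $a$-tuple $k$, the variety $Z_a(k)$ and all its neighbours are degenerations of $\PP(a)$.
\end{thm}

\begin{proof}
Let $P_0$ be a generator matrix of $\PP(a)$. All its local Gorenstein indices are one, so $y\chi^{-u_i}\in R(P_0)$ for every $i$. Make $R(P_0)\otimes B(P_0)$ into a deformation by using
\[
y':=y\,\bigl(1+t_0\chi^{-u_0}+\dots+t_n\chi^{-u_n}\bigr)
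\]
in place of $y$. On the $t_i$-axis, the local equations for $j,j'\ne i$ are $\xi\eta=(y'-t_i\theta)^{e_{jj'}}$, where $\theta=y\chi^{-u_i}$ is a unit on $U_{jj'}$. So $c_i=-1$ for all $i$, and this deformation is full.

By Propositions~\ref{prop:tree} and~\ref{prop:transport}, the anticanonical ring of $Z_a(k)$ has a full deformation whose generic fiber, as a $\ZZ$-graded algebra, is a scalar extension of $R(P_0)$. All its fibers over complex points are therefore limits of $R(P_0)$. The fiber over the origin gives $Z_a(k)$. By Lemma~\ref{lem:axis}, the other fibers over the coordinate axes give its neighbours.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By~\cite{Hu}, the Hurwitz tuples are the $a$-tuples for $a=(1,\dots,1)$. Apply Theorem~\ref{thm:exist} and Propositions~\ref{prop:tree} and~\ref{prop:family}(iv).
\end{proof}

For the converse, we need the following standard fact.

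\begin{lem}\label{lem:hilbert}
If a log terminal Fano variety $X$ is a degeneration of $\PP_n$, then $h^0(X,-d\KK_X)=h^0(\PP_n,-d\KK_{\PP_n})$ for all $d\ge0$. In particular, $(-\KK_X)^n=(n+1)^n$.
\end{lem}

\begin{proof}
As $H^2(X,\mathcal O_X)=0$, an ample line bundle extends to the family. Using a Hilbert scheme, we may then assume that the family is projective over a smooth curve. Off the special fiber, its canonical class is proportional to the polarization. The special fiber is a principal prime divisor, so the total space is $\QQ$-Gorenstein. It is log terminal by inversion of adjunction~\cite[Theorem~5.50]{KM}.

On a log terminal variety, the sheaves of $\QQ$-Cartier Weil divisors are Cohen--Macaulay~\cite[Corollary~5.25]{KM}. So the reflexive powers of the anticanonical sheaf restrict to those of $X$, and $\chi(-d\KK)$ is constant in the family. The higher cohomology vanishes by the Kawamata--Viehweg theorem.
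\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:B} and~\ref{thm:C}]
In both theorems, (i) implies (ii) by Lemma~\ref{lem:hilbert}. By Proposition~\ref{prop:family}(iv), $X$ and $Z$ have the same degree. So (ii) implies (iii) by Propositions~\ref{prop:tame} and~\ref{prop:three}.

For the Hurwitz tree, (iii) implies (i) by Theorem~\ref{thm:A}. For the second tree, consider the family
\[
V\bigl(T_0T_1-T_2^2+tT_4\bigr)\subseteq\PP(1,1,1,1,2)\times\CC.
\]
It exhibits the anticanonical ring of $\PP(1,1,2,4)$ as a limit of that of $\PP_3$. The assertion now follows from the proof of Theorem~\ref{thm:exist} and transitivity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Write $Z=Z(P)$. The map $\chi^my^d\mapsto\prod_iT_i^{d+\bangle{m,v_i}}$ identifies $R(P)$ with the ring of invariants of a diagonal group $G\subseteq\mathrm{SL}_{n+1}(\CC)$ of order $V$, where $T_i$ has degree $\lambda_i$. The elements of $G$ moving at most $T_i$ and $T_j$ form a cyclic group of order $e_{ij}$.

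We expand Molien's formula at $\tau=0$, using that $(1-\zeta)^{-1}(1-\zeta^{-1})^{-1}$ sums to $(m^2-1)/12$ over the non-trivial $m$-th roots of unity. This gives
\[
\sum_{d\ge0}\dim R(P)_d\,\exp\bigl(-(d+\tfrac12)\tau\bigr)=\frac{1+\delta\tau^2+O(\tau^3)}{V\lambda_0\cdots\lambda_n\,\tau^{n+1}},
\]
where
\[
\delta=-\frac1{24}\sum_i\lambda_i^2+\frac1{12}\sum_{i<j}(e_{ij}^2-1)\lambda_i\lambda_j=-\frac1{24}+\frac1{12}\sum_{i<j}e_{ij}^2\lambda_i\lambda_j.
\]
By Lemma~\ref{lem:hilbert}, the series is the same as for $\PP_n$. Hence the numbers $(n+1)^2e_{ij}^2\lambda_i\lambda_j$ have arithmetic mean one. By~\eqref{eq:degree}, their product is $((n+1)/V)^n\prod_{i<j}e_{ij}^2$. This yields the inequality, with equality if and only if all these numbers are one.

For $Z(k)$ we have $\lambda_i=k_i^2/((n+1)K)$, and $e_{ij}$ is a multiple of $K/(k_ik_j)$. So all the numbers are at least one, and equality holds.

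Conversely, assume equality. Then all ratios $\lambda_i/\lambda_j$ are rational squares. So there are positive integers $\kappa_0,\dots,\kappa_n$ without a common divisor such that
\[
\lambda_i=\frac{\kappa_i^2}{S},\qquad e_{ij}=\frac{S}{(n+1)\kappa_i\kappa_j},\qquad S:=\kappa_0^2+\dots+\kappa_n^2.
\]
Suppose that a prime divides $\kappa_i$ and $\kappa_j$ with $i\ne j$, and choose $\kappa_{j'}$ not divisible by it. Then it divides $e_{ij'}$ and $e_{jj'}$ to a higher power than $e_{ij}$, which is impossible for the sides of a lattice triangle.

So the $\kappa_i$ are pairwise coprime, and $S$ is a multiple of $(n+1)\kappa_0\cdots\kappa_n$. By Hurwitz's theorem, $\kappa$ is a Hurwitz tuple. Moreover, $\kappa_i$ divides $e_{jj'}$ for $j,j'\ne i$. As in the proof of Proposition~\ref{prop:tree}, the $v_j$ and the $(v_j-v_{j'})/\kappa_i$ generate a sublattice of $N$ in which our fan defines $Z(\kappa)$. Both varieties have the same degree, so this sublattice is $N$ and $Z\cong Z(\kappa)$.
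\end{proof}

\begin{rem}
If a Hurwitz tuple has an entry equal to one, say $k_n=1$, then $Z(k)$ is even the central fiber of a test configuration of $\PP_n$. Indeed, the descent to $(1,\dots,1)$ never mutates at the index $n$. So we may set $t_n=0$ throughout the construction and still have $\PP_n$ as the generic fiber. Since $u_0,\dots,u_{n-1}$ are linearly independent, the torus has an open orbit in the remaining base $\CC^n$, and some one-parameter subgroup moves its points to the origin. For $n=2$, these tuples form the Fibonacci branch of the Markov tree.
\end{rem}

\end{document}
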